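\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Selecting Representative Agents from Rankings Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{\textsf{Abstract}}\end{center}
In proportionally fair clustering, $k$ centers must be chosen for $n$ agents in a metric space so that no large group strongly prefers another center. Cookson, Deltl, and Oh recently used Scarf's theorem to show that some set of at most $k$ agents always lies in the $2$-Droop core, which is the best possible factor. We strengthen their theorem. The entire population can be partitioned into $\lfloor n/(k+1)\rfloor+1$ sets, each of which has the same stability guarantee, and the smallest of which has at most $k$ members. This partition can be found from the agents' rankings of one another, without knowing any distance. The best previous ordinal guarantee was $2+\sqrt5$. We also give a polynomial-time approximation scheme: it attains the factor $2$ exactly, again from rankings alone, when either the quota or the number of centers is relaxed by a factor of $1+\epsilon$. We extend the factor $2$ to agents who care about their $h$-th closest representative. Finally, we answer a question of Cookson, Deltl, and Oh on sortition. Equal selection probabilities are compatible with the ex post $2$-core if the panel has size $k$ in expectation, but with no factor below $3$ if it must always have size $k$.
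\end{abstract}

\section{Introduction}

Suppose that a population must choose $k$ of its own members to speak for it, and that each member would like a representative who resembles them. If resemblance is measured by a metric, this is a clustering problem in which the representatives are the centers. \citet{chen2019} proposed to judge a solution by the groups that could object to it. A group objects if it is large enough to be entitled to a center and can name one that is more than $\alpha$ times closer to every one of its members than their current representative. The entitlement is usually set at $n/k$ agents (the Hare quota) or, more demandingly, at any number above $n/(k+1)$ (the Droop quota). Solutions without objections form the \emph{$\alpha$-core} and the \emph{$\alpha$-Droop core}, respectively.

The Greedy Capture algorithm of \citet{chen2019} achieves $\alpha=1+\sqrt2$ in polynomial time. \citet{cookson2026optimal} showed that $\alpha=2$ is achievable whenever the set $C$ of feasible centers contains the set $N$ of agents, and that one can select agents only. This matches a known lower bound.

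Their proof obtains a fractional solution from Scarf's theorem and rounds it by comparing the distances of different agents. It therefore gives no efficient algorithm, and it needs information that is hard to elicit: people can say whom they feel closest to more easily than they can say how close. It also yields a single committee, whereas sortition requires that everyone have the same chance to serve. \citet{cookson2026optimal} list both efficient computation and sortition as open directions.

\subsection{Our Contributions}

Let $q=\lfloor n/(k+1)\rfloor+1$ be the size of the smallest coalition that meets the Droop quota. We call an algorithm \emph{ordinal} if all it learns about the metric is each agent's ranking of the other agents. Our first result strengthens the main theorem of \citet{cookson2026optimal}.

\begin{theorem}\label{thm:main}
For every instance with $N\subseteq C$, the agents can be partitioned into $q$ nonempty sets, none of which is $2$-blocked by a coalition of more than $n/(k+1)$ agents. The smallest of these sets is a clustering in the $2$-Droop core. Moreover, such a partition can be found by a deterministic ordinal algorithm.
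\end{theorem}

Thus rankings suffice to reach the factor that is optimal under full information, and nothing needs to be known about the centers in $C\setminus N$. The proof is a short local search argument and uses no fixed-point theorem. We do not know whether the search can be completed in polynomial time. Our second result, which is the most technical, shows that an arbitrarily small constant slack in the counting gives polynomial time with no loss in the distance factor.

\begin{theorem}\label{thm:ptas}
Let $0<\epsilon\le1$. For instances with $N\subseteq C$, a deterministic ordinal algorithm computes each of the following in time $n^{O(\epsilon^{-1}\log(2/\epsilon))}$:
\begin{enumerate}[label=(\alph*)]
\item a set of at most $k$ agents that is not $2$-blocked by any coalition of more than $(1+\epsilon)n/(k+1)$ agents;
\item a set of fewer than $(1+\epsilon)(k+1)$ agents that is not $2$-blocked by any coalition of more than $n/(k+1)$ agents.
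\end{enumerate}
\end{theorem}

Next, consider the sortition model of \citet{ebadian2024}, where $N=C$ and a lottery over sets of agents is \emph{fair} if it selects every agent with probability $k/n$. They proved that fair lotteries over panels of size $k$ cannot guarantee an ex post factor below $2$, and \citet{cookson2026optimal} asked whether $2$ is attainable. It is not, and the obstacle is precisely the constraint on the panel size.

\begin{theorem}\label{thm:sortition}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every instance with $N\subseteq C$ has a fair lottery over sets of agents, of expected size $k$, in which no outcome is $2$-blocked by a coalition of at least $n/k$ agents.
\item For all integers $K\ge k\ge2$, there is an instance with $N=C$ in which every fair lottery over sets of size at most $K$ has an outcome that is $\alpha$-blocked by a coalition of $n/k$ agents for all $\alpha<3$.
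\end{enumerate}
\end{theorem}

Finally, the factor $2$ persists when agents want several nearby representatives. Write $\ell_i^h(X)$ for the distance from agent $i$ to their $h$-th closest member of $X$. The case $h=1$ of the next result is the theorem of \citet{cookson2026optimal}.

\begin{theorem}\label{thm:several}
For every instance with $N\subseteq C$ and every $h\in\{1,\dots,k\}$, there is a set $X$ of $k$ agents with the following property. For every finite $Y\subseteq C$ with $|Y|\ge h$ and every $S\subseteq N$ with $|S|\ge q|Y|$, some $i\in S$ has $\ell_i^h(X)\le 2\ell_i^h(Y)$.
\end{theorem}

\subsection{Related Work}

For arbitrary sets of feasible centers, the best factor lies between $2.1508$ \citep{cookson2026lower} and $1+\sqrt2$ \citep{chen2019}. \citet{micha2020} showed that Greedy Capture achieves $2$ in Euclidean space. To our knowledge, $1+\sqrt2$ has remained the best polynomial-time guarantee for general metrics with $N\subseteq C$, even when the quota is enlarged by a small constant factor. Enlarged quotas were studied by \citet{li2021} and \citet{kellerhals2024} for a version of the core in which coalitions add up their losses.

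\citet{kalayci2024} initiated the study of ordinal algorithms for this problem and proved a lower bound of $2+\sqrt5$ for arbitrary sets of centers. \citet{kellerhals2025} gave a matching algorithm. They also showed that the case $k=1$ is the $\beta$-plurality problem of \citet{aronov2021} and found $(\sqrt5-2)$-plurality points ordinally. When agents are feasible centers, Theorem~\ref{thm:main} improves these guarantees to $2$ and $1/2$.

\citet{ebadian2024} extended the core to the losses $\ell_i^h$ and gave a fair lottery with ex post factor $6$ for all $h$ at once. \citet{kellerhals2024} obtained a deterministic factor of $5$ and a factor of about $3.56$ for sortition. Theorem~\ref{thm:several} treats one value of $h$ at a time and uses the integer-quota definition of \citet{kellerhals2025}. It covers the Hare quota whenever $q\le n/k$, for instance when $k$ divides $n$ or $n\ge k^2$.

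Several of our tools are familiar from other settings. Moving a vertex to the class where it has the least conflict is the classical partitioning argument of \citet{lovasz1966}, and lexicographic potentials are standard for bottleneck games \citep{harks2013}. Our approximation scheme uses layers whose sizes change geometrically, as in the hypergraph matching algorithm of \citet{annamalai2016}. Its dichotomy between making room for every agent and finding a saturated subset resembles the local pooling condition in scheduling \citep{dimakis2006}. The factor $2$ itself comes from the same use of the triangle inequality as in the rounding step of \citet{cookson2026optimal}.

\section{Preliminaries}

\paragraph{Clustering instances.}
An instance consists of a set $N$ of $n$ agents, a possibly infinite set $C\supseteq N$ of centers, a pseudometric $d$ on $C$, and an integer $k\ge1$. Distinct agents may share a location. We assume $k<n$, since otherwise everyone can be selected. The loss of agent $i$ under a nonempty finite set $X\subseteq C$ is $\ell_i(X)=\min_{x\in X}d(i,x)$, and $X$ is a \emph{clustering} if $|X|\le k$. We put $\ell_i^h(X)=\infty$ if $|X|<h$. Instances with rational weights on the agents reduce to this model by making copies of agents.

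\paragraph{Blocking and the core.}
A nonempty coalition $S\subseteq N$ \emph{$\alpha$-blocks} $X$ if there is a center $c\in C$ with
\[
\alpha\cdot d(i,c)<\ell_i(X)\qquad\text{for every } i\in S.
\]
We use this term for sets $X$ of any size. Enlarging $X$ never creates a blocking coalition. A clustering is in the \emph{$\alpha$-Droop core} if no coalition of at least $q$ agents $\alpha$-blocks it.

\paragraph{Rankings and an order on pairs.}
Each agent $i$ ranks $N\setminus\{i\}$ by nondecreasing distance, breaking ties arbitrarily. A \emph{pair} is a set of two distinct agents. The rankings need not reveal which of two disjoint pairs is closer, but the following substitute is enough.

\begin{lemma}\label{lem:order}
From the rankings, one can compute in polynomial time a linear order $\preceq$ on the pairs such that $\{i,x\}\preceq\{i,j\}$ implies $d(i,x)\le d(i,j)$.
\end{lemma}
\begin{proof}
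Form a directed graph on the pairs, with an arc from $\{i,j\}$ to $\{i,x\}$ whenever $i$ ranks $j$ before $x$. List its strongly connected components in topological order, and order each component arbitrarily. Suppose that $d(i,j)<d(i,x)$. Then there is an arc from $\{i,j\}$ to $\{i,x\}$. There is no path back, because distances never decrease along an arc. Hence $\{i,j\}\prec\{i,x\}$.
\end{proof}

Fix this order, and write it as $e_1\prec\dots\prec e_m$ with $m=\binom n2$. We think of the index as time. A set $X\subseteq N$ \emph{serves agent $i$ by time $t$} if $i\in X$ or if $\{i,x\}\preceq e_t$ for some $x\in X\setminus\{i\}$. This remains true when $X$ or $t$ grows. We say that $X$ \emph{covers} the pair $e_t$ if it serves both members of $e_t$ by time $t$.

\begin{lemma}\label{lem:cover}
If $X$ covers a pair contained in $S$, then $S$ does not $2$-block $X$.
\end{lemma}
\begin{proof}
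Fix $c\in C$, and write the covered pair as $\{i,j\}$ with $d(j,c)\le d(i,c)$. Either $i\in X$, or some $x\in X$ has $\{i,x\}\preceq\{i,j\}$. By Lemma~\ref{lem:order}, in both cases
\[
\ell_i(X)\le d(i,j)\le d(i,c)+d(j,c)\le 2d(i,c).\qedhere
\]
\end{proof}

\section{The Existence of a Partition into Stable Sets}\label{sec:partition}

We prove Theorem~\ref{thm:main} by dividing the agents into parts that are each spread out as much as possible. The property we need is that two agents share a part only if each of them has a member of every other part at least as close.

\begin{lemma}\label{lem:partition}
For every $r\in\{1,\dots,n\}$, there is a partition of $N$ into $r$ nonempty parts such that every pair contained in a part is covered by all the parts. It can be found from the order $\preceq$ alone.
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
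Take a partition into $r$ parts as in Lemma~\ref{lem:partition}. We claim that
\begin{equation}\label{eq:stable}
\text{no part is $2$-blocked by a coalition of at least $r$ agents.}
\end{equation}
Let $X$ be a part and let $|S|\ge r$. If $S$ meets $X$, then a member of $S$ has loss $0$, so $S$ does not block. Otherwise $S$ lies in the other $r-1$ parts, and two of its members share a part. This pair is covered by $X$, and Lemma~\ref{lem:cover} proves the claim.

Now set $r=q$, which is at most $n$. The smallest part has at most $n/q<k+1$ members, so it is a clustering in the $2$-Droop core.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
For an assignment of the agents to $r$ possibly empty parts, define
\[
\Phi=\sum_{t\,:\,e_t\text{ is contained in a part}}2^{-t}.
\]
Start from any assignment, and move one agent at a time to another part as long as this decreases $\Phi$. There are finitely many assignments, so the process stops.

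Suppose that, at the end, a pair $e_t$ is contained in a part and some part $X$ does not cover it. Then $X$ fails to serve some $i\in e_t$ by time $t$. That is, $i\notin X$, and every pair $\{i,x\}$ with $x\in X$ has index greater than $t$. Moving $i$ to $X$ removes the term $2^{-t}$ from $\Phi$ and adds at most $\sum_{s=t+1}^m2^{-s}<2^{-t}$. This contradicts termination.

If some part were empty, then $r\le n$ would force another part to contain a pair, and the empty part would not cover it. So all parts are nonempty.
\end{proof}

\section{A Polynomial-Time Approximation Scheme}\label{sec:ptas}

In Section~\ref{sec:partition}, the parts play two roles. They force every large coalition to contain a pair lying in one part, and they cover all such pairs. To prove Theorem~\ref{thm:ptas}, we give these roles to two jointly distributed random sets $I$ and $X$. The set $I$ contains every agent with probability $p$, so any coalition of more than $1/p$ agents sometimes has two members in $I$. The set $X$ will always cover every pair that can occur in $I$, and its expected size will be only slightly larger than $pn$. The algorithm is deterministic: it stores the distribution as a list of outcomes $(I,X)$ with their positive probabilities.

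Decreasing $\epsilon$ by a factor of at most $2$, we may assume that $1/\epsilon$ is an integer. Let
\[
p=\frac{k+1}{(1+\epsilon)n}\quad\text{for part (a)},\qquad p=\frac{k+1}{n}\quad\text{for part (b)}.
\]
In both cases $p\le1$. We also fix
\[
\eta=\frac\epsilon4,\qquad \kappa=\frac{1+\eta}{1-\eta}<1+\epsilon,\qquad \theta=\frac\eta3,\qquad H=1+\frac{\lceil\log_2n\rceil}{\eta},\qquad \gamma=\theta^H .
\]

\paragraph{States.}
We process the pairs in the order $\preceq$. Each pair is either \emph{separated}, meaning that it never occurs in $I$ again, or has both members \emph{settled}, meaning that $X$ always serves them. Formally, a \emph{state at time $t$} consists of a set $G\subseteq\{e_1,\dots,e_{t-1}\}$ of separated pairs, a set $F\subseteq N$ of settled agents with settling times $\tau(i)\le t$, and a distribution over outcomes $(I,X)$ with $I,X\subseteq N$, such that:
\begin{enumerate}[label=(P\arabic*),leftmargin=3.5em]
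\item $\Pr[i\in I]=p$ for every $i\in N$;
\item in every outcome, $I$ contains no pair of $G$, and $I\cap F\subseteq X$;
\item in every outcome, $X$ serves each $i\in F$ by time $\tau(i)$;
\item $\E|X|\le\kappa p|F|$.
\end{enumerate}
The \emph{conflict} of a state at time $t\le m$ is $\Pr[e_t\subseteq I]$. By (P1), it is at most $p$. The next lemma says that we can always settle an agent or reduce the conflict by a fixed amount.

\begin{lemma}\label{lem:round}
Given a state at time $t\le m$ with $e_t\not\subseteq F$, one can compute a new state at time $t$, with the same $G$ and with all settled agents and their settling times retained, such that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $F$ has grown and the conflict is unchanged;
\item the conflict is now zero or has decreased by at least $\gamma p$.
\end{enumerate}
The running time is polynomial in $n$, $1/\epsilon$, and the encoding length of the given state.
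\end{lemma}

We postpone the proof of this lemma until we have seen how it is used.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Start at time $1$ with $F=G=\emptyset$. The initial outcome is $(N,\emptyset)$ with probability $p$ and $(\emptyset,\emptyset)$ otherwise. For $t=1,\dots,m$, apply Lemma~\ref{lem:round} until $e_t\subseteq F$ or the conflict is zero. If the conflict is zero, add $e_t$ to $G$. In either case we obtain a state at time $t+1$. At the end, let $X^*$ be a smallest set $X$ among the outcomes.

By (P4), $|X^*|\le\kappa pn<(1+\epsilon)pn$. This is the required size bound in both (a) and (b). Now let $S$ be a coalition with $|S|>1/p$. By (P1), $\E|I\cap S|>1$, so in some outcome $I$ contains a pair $e_t\subseteq S$. By (P2), $e_t\notin G$. Hence both members of $e_t$ were settled at times at most $t$. By (P3), $X^*$ covers $e_t$, and by Lemma~\ref{lem:cover}, $S$ does not $2$-block $X^*$. (If $X^*$ is empty, this shows that no such $S$ exists, and we return any single agent.)

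It remains to bound the running time. Case (i) occurs at most $n$ times overall, and case (ii) occurs at most $\lceil1/\gamma\rceil$ times for each $t$. The number of applications of the lemma is therefore at most
\[
n+m\lceil1/\gamma\rceil=n^{O(\epsilon^{-1}\log(2/\epsilon))}.
\]
To keep the state small, we reweight its outcomes after every application. Consider the linear program with one nonnegative variable for each current outcome, which minimizes the conflict subject to (P1), (P4), and the variables summing to $1$. The current distribution is feasible. Replace it by an optimal vertex solution. This preserves (P1)--(P4) and does not increase the conflict. Apart from nonnegativity, the program has $n+2$ constraints, with coefficients of $O(\log(n/\epsilon))$ bits. The new distribution thus has at most $n+2$ outcomes, and its encoding length is bounded by a fixed polynomial in $n$ and $\log(1/\epsilon)$. Each application of the lemma, together with the reweighting, takes time polynomial in $n$ and $1/\epsilon$.

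The algorithm accesses the instance only through $\preceq$, so it is ordinal.
\end{proof}

We now return to Lemma~\ref{lem:round}. The idea is to try to give each unsettled agent a little more probability. An agent for whom there is no room is served in almost every outcome. If this is true of nearly everyone, we can afford to settle them. Otherwise we set aside the agents who did find room and try again with the rest.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Throughout, ``serves'' means ``serves by time $t$''. We sometimes modify a set on a sub-event of prescribed probability. This can be done by splitting at most one outcome into two.

\medskip\noindent\emph{Extending within a set.}
Let $U\subseteq N\setminus F$ be nonempty. We construct a random set $J$ jointly with $(I,X)$. Initially $J=I\cap(U\cup F)$ in every outcome. Go through the agents $i\in U$ in any fixed order, and let $A_i$ be the event that the current $J$ does not serve $i$.
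\begin{itemize}
\item If $\Pr[A_i]\ge\eta p$, add $i$ to $J$ on a sub-event of $A_i$ of probability exactly $\eta p$, and call $i$ \emph{flexible}.
\item Otherwise, add $i$ to $J$ on all of $A_i$.
\end{itemize}
Let $B(U)$ be the set of flexible agents. The distribution of $(I,X)$ is unchanged, and the final $J$ has the following properties.
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item $I\cap(U\cup F)\subseteq J\subseteq U\cup F$ and $J\cap F=I\cap F$.
\item For $i\in U$ we have $p\le\Pr[i\in J]\le(1+\eta)p$, and the upper bound is attained if $i\in B(U)$.
\item In every outcome, $J$ serves every agent of $U\setminus B(U)$.
\item In every outcome, each pair $e_s\subseteq J$ with $s\le t$ is also contained in $I$.
\end{enumerate}
Properties (E1) and (E2) follow from the construction and (P1), since $i\notin J$ on $A_i$. For (E3), an agent who is not flexible is served in every outcome just after their turn, and $J$ only grows. For (E4), an agent is added only when $J$ does not serve them, so no addition creates a pair of index at most $t$.

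\medskip\noindent\emph{Peeling.}
Let $U_1=N\setminus F$, which is nonempty because $e_t\not\subseteq F$. For $j=1,2,\dots$, extend within $U_j$, each time starting afresh from the given state. Call the resulting random set $J_j$, and let $B_j=B(U_j)$. If $|B_j|\le\eta|U_j|$, stop and go to Case~1. Otherwise let $U_{j+1}=U_j\setminus B_j$, and if this set is empty, stop and go to Case~2. If step $j$ is reached, then
\[
1\le|U_j|\le n(1-\eta)^{j-1}\le n\exp(-\eta(j-1)),
\]
so there are at most $H$ steps.

\medskip\noindent\emph{Case 1: few agents are flexible.}
Write $U$, $B$, and $J$ for the sets of the last step, so that $|U\setminus B|\ge(1-\eta)|U|>0$. Settle the agents of $U\setminus B$ at time $t$, and replace each outcome $(I,X)$ by $(I,X\cup J)$. The distribution of $I$ is unchanged, so (P1) holds and the conflict stays the same. Property (P2) is preserved by (E1), and (P3) by (E3). Since $J\cap F=I\cap F\subseteq X$, all new members of $X$ lie in $U$. By (E2),
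\[
\E|X\cup J|\le\kappa p|F|+(1+\eta)p|U|\le\kappa p\bigl(|F|+|U\setminus B|\bigr).
\]
This is (P4) for the new state, so (i) holds.

\medskip\noindent\emph{Case 2: the sets $B_1,\dots,B_r$ partition $N\setminus F$, where $r\le H$.}
We mix the $r$ extensions with geometrically decreasing weights. Let $\lambda_j=\theta^{j-1}/\sum_{s=1}^r\theta^{s-1}$. Since $\theta=\eta/3\le1/3$,
\begin{equation}\label{eq:weights}
\lambda_j\ge\tfrac23\,\theta^{H-1}\qquad\text{and}\qquad\sum_{s>j}\lambda_s\le\frac{\theta}{1-\theta}\,\lambda_j\le\frac\eta2\,\lambda_j .
\end{equation}
Define a new outcome $(I',X)$ by choosing the index $j$ with probability $\lambda_j$ and then drawing $(J_j,X)$ from the $j$-th extension. The distribution of $X$ is unchanged, so (P3) and (P4) hold. Properties (E1) and (E4) give (P2), and (E4) shows that the conflict has not increased. Each $i\in F$ has $\Pr[i\in I']=p$ by (E1). Every other agent $i$ belongs to some $B_j$, and hence to $U_1,\dots,U_j$. By (E2) and \eqref{eq:weights},
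\begin{align*}
\Pr[i\in I']&\ge p\sum_{s<j}\lambda_s+(1+\eta)p\lambda_j
=p\Bigl(1+\eta\lambda_j-\sum_{s>j}\lambda_s\Bigr)\\
&\ge p\Bigl(1+\frac\eta2\lambda_j\Bigr)\ge(1+\gamma)p .
\end{align*}

We spend this surplus on the conflict. Choose $u\in e_t\setminus F$, and delete $u$ from $I'$ on a sub-event of $\{e_t\subseteq I'\}$ of probability $\min\{\gamma p,\Pr[e_t\subseteq I']\}$. Every agent still belongs to $I'$ with probability at least $p$. Finally, delete each agent from $I'$ on a sub-event that brings this probability down to exactly $p$. Deletions from $I'$ preserve (P2)--(P4) and cannot increase the conflict. We have obtained a state satisfying (ii).

\medskip
There are at most $H$ extensions, and each splits at most $n$ outcomes. The final deletions split at most $n+1$ more. All probabilities can be written over a common denominator of polynomial length, obtained from those of the input probabilities, $\eta p$, $\gamma p$, and the $\lambda_j$. The running time is therefore polynomial.
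\end{proof}

The scheme also applies to weights $w(i)>0$ that sum to $1$ and are written in binary. Replace agent $i$ by $\lceil w(i)n/\epsilon\rceil$ copies, for a total of $n'\le(1+\epsilon)n/\epsilon$ agents. A coalition of weight greater than $(1+\epsilon)^2/(k+1)$ then has more than $(1+\epsilon)n'/(k+1)$ copies, so it cannot $2$-block the output of part (a).

\section{Lotteries and Multiple Representatives}

\paragraph{Fair lotteries.}
A uniformly random part of a partition treats all agents equally, which gives the first half of Theorem~\ref{thm:sortition}. For the second half, we build an instance in which fairness sometimes forces the panel to omit all the central agents, and only a very large panel could make up for their absence.

\begin{proof}[Proof of Theorem~\ref{thm:sortition}]
(a) Replace each agent by $k$ copies at the same location, and apply Lemma~\ref{lem:partition} to the $kn$ copies with $r=n$. Let $X_j\subseteq N$ be the set of agents with a copy in the $j$-th part. A coalition of at least $n/k$ agents has at least $n$ copies, so by \eqref{eq:stable} it does not $2$-block any $X_j$. Each agent belongs to at most $k$ of the sets $X_1,\dots,X_n$. Add the agent to further sets until they belong to exactly $k$. A uniformly random one of the resulting sets is the required lottery.

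(b) Let $L=K+1$ and $Q=(L-1)(L+1)+L$. Take the tree with a root $z$ and $L$ paths $z,a_j,b_j$, where $d(z,a_j)=1$ and $d(a_j,b_j)=2$. Place
\begin{itemize}
\item $k-1$ agents at each $a_j$,
\item $(k-1)(L+1)$ agents at each leaf $b_j$, and
\item $Q-(k-1)(L+1)$ agents at $z$, a positive number because $L>k$.
\end{itemize}
The number of agents is
\[
n=Q+(k-1)\bigl(L+L(L+1)-(L+1)\bigr)=kQ,
\]
so a fair lottery selects each agent with probability $1/Q$. The number of agents who are not at leaves is $Q-(k-1)<Q$, so the expected number of such agents in the panel is less than $1$. Hence some outcome $X$ of positive probability consists only of agents at leaves. As $|X|<L$, there is a leaf $b_j$ at which nobody is selected.

Consider the $Q=n/k$ agents at $z$ and $b_j$. Those at $z$ have loss at least $3$ and are at distance $1$ from $a_j$. Those at $b_j$ have loss at least $6$ and are at distance $2$ from $a_j$. An agent at $a_j$ is a feasible center, so this coalition $\alpha$-blocks $X$ for every $\alpha<3$.
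\end{proof}

\paragraph{The $h$-th closest representative.}
For Theorem~\ref{thm:several}, we repeat the argument of Section~\ref{sec:partition} with sets of $h+1$ agents in place of pairs. The counting step that reduces a deviation $Y$ to a single center is taken from \citet{kellerhals2025}.

\begin{proof}[Proof of Theorem~\ref{thm:several}]
List the $(h+1)$-element subsets of $N$ as $T_1,T_2,\dots$ in nondecreasing order of diameter. Among all assignments of the agents to $q$ possibly empty parts, take one that minimizes the sum of $2^{-t}$ over the sets $T_t$ contained in a part. Let $X$ be a smallest part, so that $|X|\le k$. We claim that
\begin{equation}\label{eq:diam}
\ell_i^h(X)\le\diam(T_t)\qquad\text{whenever $T_t$ is contained in a part and $i\in T_t$.}
\end{equation}
This is clear if $T_t\subseteq X$. Otherwise $i\notin X$. If the inequality failed, every set consisting of $i$ and $h$ members of $X$ would have larger diameter than $T_t$, and hence a larger index. Moving $i$ to $X$ would then remove the term $2^{-t}$ and add terms of total value less than $2^{-t}$, contradicting minimality.

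Let $Y$ and $S$ be as in the theorem. Each agent of $S$ marks their $h$ closest members of $Y$. Some $c\in Y$ is marked by a set $S'$ of at least $h|S|/|Y|\ge hq$ agents, and $d(i,c)\le\ell_i^h(Y)$ for all $i\in S'$. It suffices to find $i\in S'$ with $\ell_i^h(X)\le2d(i,c)$.

If $|S'\cap X|\ge h$, let $i$ be a member of $S'\cap X$ farthest from $c$. All of $S'\cap X$ is within distance $2d(i,c)$ of $i$, as needed. Otherwise, at least $hq-(h-1)>h(q-1)$ members of $S'$ lie in the other $q-1$ parts. One of those parts contains a set $T\subseteq S'$ of size $h+1$. For a member $i$ of $T$ farthest from $c$, \eqref{eq:diam} gives $\ell_i^h(X)\le\diam(T)\le2d(i,c)$.

Finally, add arbitrary agents to $X$ until it has $k$ members. This increases no loss.
\end{proof}

For every $h$, the factor $2$ is optimal among selections of agents. Take $n\ge2k(k+1)$ agents at pairwise distance $2$, and let $Y$ consist of $h$ further centers, each at distance $1$ from all other points. Any $k$ agents leave $n-k\ge hq$ agents unselected, and each of these has $\ell_i^h(X)=2$ and $\ell_i^h(Y)=1$.

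\section{Discussion}

\paragraph{Exact polynomial-time computation.}
Theorem~\ref{thm:ptas} does not settle whether a clustering in the $2$-Droop core can be found in polynomial time with no slack at all. A running time polynomial in both $n$ and $1/\epsilon$ would settle it, because for $\epsilon<1/n$ part (a) covers every coalition that meets the Droop quota. Section~\ref{sec:partition} does limit the possible hardness results. The potential $\Phi$ has $O(n^2)$ bits, each assignment has polynomially many neighbors, and every local minimum yields a solution. For unweighted instances, the problem therefore reduces to one in the class PLS \citep{johnson1988}, and it is not PPAD-hard unless $\mathrm{PPAD}\subseteq\mathrm{PLS}$.

\paragraph{The price of equal chances.}
Theorem~\ref{thm:sortition} separates sortition from deterministic selection. For panels of size $k$, the best ex post factor is at least $3$ and, by \citet{kellerhals2024}, at most about $3.56$. We do not know its exact value. We also do not know whether one set of agents can satisfy Theorem~\ref{thm:several} for all $h$ simultaneously.

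\paragraph{General sets of centers.}
All our constructions use agents as representatives of other agents, and so they depend on $N\subseteq C$. They leave the interval $[2.1508,\,1+\sqrt2]$ for arbitrary sets of centers unchanged.

\end{document}
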